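\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathbb{X}}
\def\M{\mathbb{M}}
\def\Oc{\mathcal{O}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Ind{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{On quenched crossing probabilities in Boolean, confetti and Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take a Poisson point process $\eta$ in $\R^d$, surround each of its points by a ball of random radius, and let $H_n$ be the event that the union of the balls crosses the cube $[-n,n]^d$. In 2021, Ahlberg, de la Riva and Griffiths conjectured that, in the critical planar model, an observer who sees the centres but not the radii learns asymptotically nothing about $H_n$. They raised the same question for confetti percolation. We settle both problems. For the Boolean model we prove that $\P(H_n|\eta)-\P(H_n)\to0$ in probability in every dimension, at every intensity and for every radius distribution that is not a point mass. In the critical planar model with bounded radii we obtain a stretched exponential tail bound, and hence almost sure convergence. The main step is to show that resampling the radii alone decorrelates connection events as quickly, up to a constant factor, as resampling whole balls. The method also proves the corresponding conjecture of Benjamini, Kalai and Schramm for Voronoi percolation in all dimensions.
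\end{abstract}

\section{Introduction}

Benjamini, Kalai and Schramm~\cite{BKS} discovered that the crossing of a large square in critical planar percolation cannot be predicted from a slightly corrupted copy of the configuration. They suggested that something similar should happen when the underlying lattice is itself random. Their example was Voronoi percolation, where the cells of a random tessellation are coloured by independent coin flips. They conjectured that the \emph{quenched} probability of a crossing, that is, its conditional probability given the tessellation, approaches the unconditional or \emph{annealed} one.

This was proved in the plane by Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT}, and the result is a basic ingredient in Vanneuville's work on arm events and dynamics~\cite{Van18,Van21}. Ahlberg, de la Riva and Griffiths~\cite{ADG} later showed that, for a tessellation with $n$ cells, a deviation of size $t$ has probability at most $4\exp(-t\,e^{(\log\log n)^2})$. Recent preprints establish Cardy's formula for the planar Voronoi model~\cite{OA1} and deduce a quenched near-critical limit from it~\cite{OA2}. The authors of~\cite{ADG} asked whether the phenomenon extends to the other standard models of continuum percolation. They formulated a conjecture for the Poisson Boolean model, posed the same problem for confetti percolation, and explained that the known proof relies on a colour-switching argument which is not readily available in either. These two problems are the subject of this paper.

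Let $d\ge2$, let $\lambda>0$ and let $\mu$ be a probability measure on $(0,\infty)$. Let $\omega$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $\lambda\,dx\,\mu(dr)$, and let $\eta$ be its projection to $\R^d$. The \emph{occupied set} of the Boolean model is
$$
\Oc:=\bigcup_{(x,r)\in\omega}B(x,r),
$$
where $B(x,r)$ is the closed Euclidean ball. We write $\Lambda_n(z):=z+[-n,n]^d$ and $\Lambda_n:=\Lambda_n(0)$, and let $H_n$ be the event that a path in $\Oc\cap\Lambda_n$ joins the faces $\{x_1=-n\}$ and $\{x_1=n\}$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\lambda>0$, and suppose that $\mu$ is not a point mass. Then, as $n\to\infty$,
$$
\P(H_n|\eta)-\P(H_n)\to0\quad\text{in probability}.
$$
\end{theorem}

If $\mu$ is a point mass, then $\eta$ determines $H_n$. If $\int r^d\mu(dr)=\infty$, then $\Oc=\R^d$ almost surely~\cite{MR} and there is nothing to prove. We exclude both cases from now on. In particular, every bounded set meets finitely many balls.

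Let $\lambda_c$ be the critical intensity for the existence of an unbounded occupied component. The conjecture in~\cite{ADG} is the case $d=2$, $\lambda=\lambda_c$ of Theorem~\ref{thm:main}, in which $\P(H_n)$ is bounded away from $0$ and $1$ by~\cite{ATT}. In higher dimensions we neither use nor prove such a bound. In the plane we can also give a rate.

\begin{theorem}\label{thm:tail}
Let $d=2$ and $\lambda=\lambda_c$, and suppose that $\mu$ has bounded support and is not a point mass. There exist $c>0$ and $N$ such that for all $n\ge N$ and $t>0$
$$
\P\big(|\P(H_n|\eta)-\P(H_n)|\ge t\big)\le4\exp(-t\,n^c).
$$
\end{theorem}

This decay is faster than that obtained for Voronoi percolation in~\cite{ADG}. It cannot hold with $c>1$, since a vertical strip of bounded width is free of centres with probability $e^{-O(n)}$. The Borel--Cantelli lemma gives the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:tail}, $\P(H_n|\eta)-\P(H_n)\to0$ almost surely as $n\to\infty$ along the integers.
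\end{corollary}

\subsection{Noise sensitivity with frozen centres}

Both theorems rest on a comparison between two kinds of noise. Let $\omega^\eps$ be obtained from $\omega$ by deleting each ball independently with probability $\eps$ and adding an independent Poisson process of intensity $\eps\lambda\,dx\,\mu(dr)$. Let $\tilde\omega^\eps$ be obtained by keeping all the centres and resampling each radius independently with probability $\eps$. For an event $A$, set
$$
\Cc_A(\eps):=\Cov\big(\Ind_A(\omega),\Ind_A(\omega^\eps)\big),\qquad
\tilde\Cc_A(\eps):=\Cov\big(\Ind_A(\omega),\Ind_A(\tilde\omega^\eps)\big).
$$
The quantity that we need to bound is $\Var(\P(A|\eta))=\tilde\Cc_A(1)$.

Given non-empty compact sets $W,E_1,E_2\subset\R^d$, we refer to the event that some connected component of $\Oc\cap W$ meets both $E_1$ and $E_2$ as a \emph{connection event}. We call $W$ its \emph{window} and $\dist(E_1,E_2)$ its \emph{span}. Thus $H_n$ is a connection event of span $2n$.

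\begin{theorem}\label{thm:comparison}
Suppose that $\mu$ is not a point mass. There exist $\kappa=\kappa(d,\lambda,\mu)\in(0,1)$ and $N=N(\mu)$ such that for every connection event $A$ of span at least $N$ and every $\eps\in[0,1]$
$$
\Cc_A(\eps)\le\tilde\Cc_A(\eps)\le\Cc_A(\kappa\eps).
$$
\end{theorem}

The first inequality is simple, and was observed for Voronoi percolation by Bhattacharjee, Peccati and Yogeshwaran~\cite{BPY}. The second is the new one. Together they show that the two kinds of noise have the same sensitivity threshold, up to a constant factor. With $\eps=1$, the second inequality says that the set of all centres predicts $A$ no better than a random sample consisting of a proportion $1-\kappa$ of the balls.

\subsection{Outline of the argument}

The proofs in~\cite{AGMT,ADG} have two parts. The effect of a point on the quenched probability is first bounded by the influence of its colour. The squares of these influences are then shown to have a small sum, by means of a quenched box-crossing estimate. Neither part transfers directly to the Boolean model. A ball may be essential for a crossing whatever its radius, and the quenched box-crossing estimate is the step that requires colour switching.

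We deal with the first difficulty by a deterministic observation. In a configuration without a crossing, consider the infimum of the radii that would create a crossing if a ball were added at $z$. This is a Lipschitz function of $z$. Suppose that it is small at some point. If it becomes large nearby, then it passes through intermediate values, and there the radius of an added ball decides the outcome. If it stays small, then the radius of every existing ball nearby decides the outcome.

We avoid the second difficulty altogether. We introduce an observer who sees a proportion $\alpha$ of the centres and a proportion $\beta$ of the radii that belong to them. The observation above gives an inequality between the derivatives in $\alpha$ and in $\beta$ of the variance of this observer's prediction. Integrating it, we may trade ignorance of the radii for ignorance of whole balls. The latter is controlled by annealed one-arm probabilities. Quenched box-crossing estimates are therefore a consequence of the argument, and we use them only afterwards, to prove Theorem~\ref{thm:tail}.

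\subsection{Confetti and Voronoi percolation}\label{ss:models}

In \emph{confetti percolation}, $\eta$ is a unit rate Poisson process on $\R^d\times(0,\infty)$. A point $(x,t)$ represents the leaf $B(x,1)$ arriving at time $t$, and each point of $\R^d$ takes the colour of the first leaf to cover it. In \emph{Voronoi percolation}, $\eta$ is a unit rate Poisson process on $\R^d$, and each point of $\R^d$ takes the colour of the nearest point of $\eta$. In both models the points of $\eta$ are independently red with probability $p$ and blue otherwise. We let $\Oc$ be the closure of the red region, and define $H_n$ and connection events as before.

\begin{theorem}\label{thm:colour}
The following limits hold in probability as $n\to\infty$.
\begin{enumerate}[\quad(i)]
\item For confetti percolation with $d=2$ and $p=1/2$, we have $\P(H_n|\eta)\to1/2$.
\item For Voronoi percolation with any $d\ge2$ and $p\in(0,1)$, we have $\P(H_n|\eta)-\P(H_n)\to0$.
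\end{enumerate}
\end{theorem}

Part (i) answers the second question of~\cite{ADG}. Part (ii) is due to~\cite{AGMT} for $d=2$ and $p=1/2$.

\subsection{Related methods, a brief comment}

Comparing two partial derivatives by a local argument and integrating along a curve is the method of Aizenman and Grimmett~\cite{AG}. Differential inequalities in the noise parameter were used by Tassion and Vanneuville~\cite{TV}. Sensitivity to noise acting on only part of the randomness was established for the square lattice by Garban, Pete and Schramm~\cite{GPS}, and for planar Voronoi percolation in~\cite{AGMT,Van21}. Sensitivity of the planar Boolean model to resampling of whole balls was proved by Ahlberg, Broman, Griffiths and Morris~\cite{ABGM} for unit radii. Last, Peccati and Yogeshwaran~\cite{LPY} proved it for random radii and for confetti percolation, through a Poisson version of the revealment theorem of Schramm and Steif~\cite{SS}. We use a small variant of that theorem. In the proof of Theorem~\ref{thm:tail} we borrow from~\cite{ADG} the use of the Aida--Stroock iteration~\cite{AS}, and the idea of feeding a concentration bound back into a one-arm estimate.

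\subsection{Open problems}

Our argument uses that a larger radius can only help. It does not cover grains of fixed shape whose orientations are hidden, such as randomly rotated ellipses, although we expect the conclusion of Theorem~\ref{thm:main} to hold for them. It would also be interesting to find the true order of $\Var(\P(H_n|\eta))$ in the critical planar Boolean model, and the best exponent in Theorem~\ref{thm:tail}.

\subsection{Outline of the paper}

Section~\ref{s:interpolation} sets up the interpolation for a general marked Poisson process. Section~\ref{s:geometry} contains the geometric argument and the proof of Theorem~\ref{thm:comparison}. In Section~\ref{s:variance} we bound the variance of a quenched probability by one-arm probabilities, which settles the planar conjecture. Theorems~\ref{thm:main},~\ref{thm:colour} and~\ref{thm:tail} are proved in Sections~\ref{s:cubes},~\ref{s:colour} and~\ref{s:tail}, respectively. The two revealment bounds that we need are proved in the appendix.

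\section{Interpolation between the two kinds of noise}\label{s:interpolation}

In this section we reduce the comparison of the two kinds of noise to an inequality between influences. Let $\nu$ be a diffuse $\sigma$-finite measure on a Borel space $\X$, and let $\mu$ be a probability measure on a Borel space $\M$ of marks. Let $\omega$ be a Poisson process on $\X\times\M$ with intensity $\nu\otimes\mu$, let $\eta$ be its projection to $\X$, and let $f=f(\omega)$ take values in $[0,1]$.

We write $\chi+u$ and $\chi-u$ for a configuration $\chi$ with the point $u$ added or removed. We set $D_uF(\chi):=F(\chi+u)-F(\chi)$, and write $D^k$ for the $k$-fold iterate. If $\chi$ is a Poisson process with intensity $\varrho$, then for $\Phi\ge0$ and square integrable $F$ we have the Mecke formula and the Fock space identity~\cite[Theorems~4.1 and~18.6]{LP}:
\begin{align}
\E\sum_{u\in\chi}\Phi(u,\chi-u)&=\int\E[\Phi(u,\chi)]\,\varrho(du),\label{eq:mecke}\\
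\E[F^2]&=\sum_{k\ge0}\frac1{k!}\big\|\E[D^kF]\big\|^2_{L^2(\varrho^k)}.\label{eq:fock}
\end{align}

Given $\alpha,\beta\in[0,1]$, declare each point of $\omega$, independently, to be \emph{hidden} with probability $1-\alpha$, \emph{located} with probability $\alpha(1-\beta)$ and \emph{disclosed} with probability $\alpha\beta$. The \emph{observation} $\xi$ consists of the positions of the located points, and the positions and marks of the disclosed points. It is a Poisson process on the disjoint union of $\X$ and $\X\times\M$. Given $\xi$, we obtain $\omega$ by assigning independent marks to the located points and adding an independent Poisson process of intensity $(1-\alpha)\nu\otimes\mu$. We always use this version of the conditional law. Let
$$
\Psi(\alpha,\beta):=\Var\big(\E[f|\xi]\big).
$$
Two conditionally independent samples of $\omega$ given $\xi$ have $f$-covariance $\Psi(\alpha,\beta)$. Hence, for $f=\Ind_A$,
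\begin{equation}\label{eq:identify}
\Psi(1,0)=\Var(\P(A|\eta)),\qquad\Psi(1,1-\eps)=\tilde\Cc_A(\eps),\qquad\Psi(1-\eps,1)=\Cc_A(\eps).
\end{equation}
Finally, define
$$
g_\xi(x,r):=\E[D_{(x,r)}f\,|\,\xi],
$$
and let $\bar g_\xi(x)$ and $\sigma_\xi(x)^2$ be the mean and the variance of $g_\xi(x,r)$ when $r$ has law $\mu$. We think of $\bar g_\xi(x)$ as the influence of a point added at $x$, and of $\sigma_\xi(x)$ as the influence of its mark.

\begin{proposition}\label{p:interpolation}
Suppose that there exists $K>0$ such that for all $\alpha,\beta\in(0,1)$
\begin{equation}\label{eq:K}
\int\E\big[\bar g_\xi(x)^2\big]\,\nu(dx)\le K\int\E\big[\sigma_\xi(x)^2\big]\,\nu(dx).
\end{equation}
Then, for all $0\le\beta_0\le\beta\le1$,
$$
\Psi(1,\beta_0)\le\Psi\Big(\frac{K+\beta_0}{K+\beta},\beta\Big).
$$
\end{proposition}

To prove this we expand $\Psi$ as a power series. Let $t_k:=\E[D^kf]$, which is a symmetric function on $(\X\times\M)^k$. Let $\Pi$ be the orthogonal projection in $L^2(\nu\otimes\mu)$ that integrates out the mark, and let $\Pi^\perp:=I-\Pi$. Let $P_{k,j}$ be the sum of all $k$-fold tensor products with $j$ factors $\Pi^\perp$ and $k-j$ factors $\Pi$, and put
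$$
w_{k,j}:=\frac1{k!}\|P_{k,j}t_k\|^2.
$$
For fixed $k$, the $P_{k,j}$ are mutually orthogonal projections that sum to the identity. So~\eqref{eq:fock} gives $\sum_{k\ge1}\sum_jw_{k,j}=\Var(f)\le1$.

\begin{lemma}\label{l:series}
For $\alpha,\beta\in[0,1]$ we have
\begin{equation}\label{eq:series}
\Psi(\alpha,\beta)=\sum_{k\ge1}\sum_{j=0}^kw_{k,j}\,\alpha^k\beta^j.
\end{equation}
Moreover, for $\alpha,\beta\in(0,1)$,
$$
\partial_\alpha\Psi=\int\E\big[\bar g_\xi(x)^2+\beta\sigma_\xi(x)^2\big]\,\nu(dx),\qquad
\partial_\beta\Psi=\alpha\int\E\big[\sigma_\xi(x)^2\big]\,\nu(dx).
$$
\end{lemma}

\begin{proof}
Adding a disclosed point $(x,r)$ to $\xi$ changes $\E[f|\xi]$ by $g_\xi(x,r)$, and adding a located point $x$ changes it by $\bar g_\xi(x)$. Iterating, we see that the expected $k$-th difference of $\E[f|\xi]$ is $t_k$, with $\Pi$ applied in the coordinates of the located points. Let $T:=(1-\beta)\Pi+\beta I=\Pi+\beta\Pi^\perp$. Applying~\eqref{eq:fock} to $\xi$, and summing over the statuses of the $k$ points, we obtain
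\begin{equation}\label{eq:tensor}
\E\big[\E[f|\xi]^2\big]=\sum_{k\ge0}\frac{\alpha^k}{k!}\langle t_k,T^{\otimes k}t_k\rangle.
\end{equation}
Since $T^{\otimes k}=\sum_j\beta^jP_{k,j}$, this proves~\eqref{eq:series}.

The identity~\eqref{eq:tensor} holds for every bounded function in place of $f$. We apply it to $D_{(x,r)}f$ and to $\int D_{(x,r)}f\,\mu(dr)$, integrate over $(x,r)$, and subtract. For $\alpha<1$ all the series converge, and we find that
\begin{align*}
\int\E\big[\bar g_\xi(x)^2\big]\,\nu(dx)&=\sum_{k\ge0}\frac{\alpha^k}{k!}\big\langle t_{k+1},(\Pi\otimes T^{\otimes k})t_{k+1}\big\rangle,\\
\int\E\big[\sigma_\xi(x)^2\big]\,\nu(dx)&=\sum_{k\ge0}\frac{\alpha^k}{k!}\big\langle t_{k+1},(\Pi^\perp\otimes T^{\otimes k})t_{k+1}\big\rangle.
\end{align*}
The formulas for the derivatives follow by differentiating~\eqref{eq:tensor} term by term, using the symmetry of $t_k$.
\end{proof}

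\begin{proof}[Proof of Proposition~\ref{p:interpolation}]
By~\eqref{eq:K} and Lemma~\ref{l:series}, we have $\alpha\,\partial_\alpha\Psi\le(K+\beta)\,\partial_\beta\Psi$ on $(0,1)^2$. Put $\alpha(\beta):=(K+\beta_0)/(K+\beta)$. Then, for $\beta\in(\beta_0,1)$,
$$
\frac{d}{d\beta}\Psi(\alpha(\beta),\beta)=\partial_\beta\Psi-\frac{\alpha(\beta)}{K+\beta}\,\partial_\alpha\Psi\ge0.
$$
Since $\alpha(\beta_0)=1$, and $\Psi$ is continuous on $[0,1]^2$ by~\eqref{eq:series}, the result follows.
\end{proof}

\section{The influence of a ball and the influence of its radius}\label{s:geometry}

In this section we verify~\eqref{eq:K} for the Boolean model, in which $\X=\R^d$, $\nu=\lambda\,dx$ and the marks are the radii. Since $\mu$ is not a point mass, we may fix $0<a<b$ such that
$$
m:=\min\big\{\mu((0,a]),\,\mu([b,\infty))\big\}>0.
$$
Throughout the section $f=\Ind_A$, where $A$ is a finite intersection of connection events, each of span greater than $2a$. Here and below, $C$ denotes a constant that depends only on $d$, $\lambda$ and $\mu$, and may change from line to line.

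\begin{proposition}\label{p:influence}
There exists $K=K(d,\lambda,\mu)$ such that~\eqref{eq:K} holds for every such event $A$. Moreover, in the case $\xi=\eta$ we have, almost surely,
\begin{equation}\label{eq:pathwise}
\int\bar g_\eta(x)^2\,dx\le C\bigg(\int\sigma_\eta(x)^2\,dx+\sum_{y\in\eta}\sigma_{\eta-y}(y)^2\bigg).
\end{equation}
\end{proposition}

The proof is based on the following deterministic lemma.

\begin{lemma}\label{l:geometry}
Suppose that $\omega\notin A$ and $\omega+(x,a)\in A$. Then at least one of the following holds.
\begin{enumerate}[\quad(i)]
\item There is a ball of radius $(b-a)/4$ inside $B(x,2b)$, every point $z$ of which satisfies $\omega+(z,a)\notin A$ and $\omega+(z,b)\in A$.
\item Some $(y,r)\in\omega$ has $y\in B(x,a+b)$, and every such point satisfies $\omega-(y,r)+(y,b)\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\R^d$ let
$$
\phi(z):=\inf\{s>0:\omega+(z,s)\in A\}.
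$$
The event $A$ depends only on the occupied set, and is increasing in it. Since $B(z,s)\subseteq B(z',s+|z-z'|)$, the function $\phi$ is $1$-Lipschitz. By assumption $\phi(x)\le a$. Since $\omega\notin A$, we also have
\begin{equation}\label{eq:inside}
B(z,s)\subseteq\Oc\quad\Longrightarrow\quad\phi(z)\ge s.
\end{equation}

Suppose first that $\phi\ge(a+b)/2$ somewhere in $B(x,a+b)$. By continuity, $\phi(z_0)=(a+b)/2$ for some $z_0\in B(x,a+b)$. Then $a<\phi<b$ on $B(z_0,(b-a)/4)$, and (i) holds.

Suppose instead that $\phi<(a+b)/2$ throughout $B(x,a+b)$. If $B(x,a)$ were disjoint from $\Oc$, then adding it would only create components of diameter at most $2a$, and could not cause $A$ to occur. So $B(x,a)$ meets $B(y,r)$ for some $(y,r)\in\omega$, say at the point $v$. If $r\ge b$, then $z:=y+(1-b/r)(v-y)$ satisfies $B(z,b)\subseteq B(y,r)$ and $|z-v|\le b$. Thus $z\in B(x,a+b)$ and, by~\eqref{eq:inside}, $\phi(z)\ge b$, which is a contradiction. Hence $r<b$ and $y\in B(x,a+b)$.

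Now let $(y,r)$ be any point of $\omega$ with $y\in B(x,a+b)$. By~\eqref{eq:inside} we have $r\le\phi(y)<b$. The occupied set of $\omega-(y,r)+(y,b)$ is therefore $\Oc\cup B(y,b)$, and $A$ occurs for it. So (ii) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:influence}]
Fix $\alpha,\beta\in[0,1]$ and an observation $\xi$. The function $g_\xi(x,\cdot)$ is non-negative and non-decreasing. By the choice of $a$ and $b$, Chebyshev's inequality gives
\begin{equation}\label{eq:chebyshev}
\bar g_\xi(x)-g_\xi(x,a)\le\frac{\sigma_\xi(x)}{\sqrt m}\qquad\text{and}\qquad g_\xi(x,b)-\bar g_\xi(x)\le\frac{\sigma_\xi(x)}{\sqrt m}.
\end{equation}
Let
$$
\Delta_\xi(x,r):=\big(g_\xi(x,b)-g_\xi(x,r)\big)_+=\E\Big[\big(f(\omega+(x,b))-f(\omega+(x,r))\big)_+\,\Big|\,\xi\Big].
$$
The two expressions agree because the sign of the difference is determined by that of $b-r$. By~\eqref{eq:chebyshev},
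\begin{equation}\label{eq:delta}
\Delta_\xi(x,r)\le\frac{\sigma_\xi(x)}{\sqrt m}+|g_\xi(x,r)-\bar g_\xi(x)|,\qquad\int\Delta_\xi(x,r)\,\mu(dr)\le C\sigma_\xi(x),
\end{equation}
and also $\Delta_\xi(x,a)\le C\sigma_\xi(x)$.

Let $G_x$ be the event that $\omega\notin A$ and that (ii) of Lemma~\ref{l:geometry} holds. The lemma shows that
$$
D_{(x,a)}f\le C\int_{B(x,2b)}\big[f(\omega+(z,b))-f(\omega+(z,a))\big]\,dz+\Ind_{G_x}.
$$
Taking conditional expectations and using~\eqref{eq:chebyshev}, we obtain
\begin{equation}\label{eq:firstbound}
0\le\bar g_\xi(x)\le C\sigma_\xi(x)+C\int_{B(x,2b)}\sigma_\xi(z)\,dz+\P(G_x|\xi).
\end{equation}

To bound the last term, associate with each point $y$ of $\xi$ the number
$$
v_\xi(y):=\begin{cases}
\sigma_{\xi-y}(y)^2&\text{if $y$ is located},\\
\sigma_{\xi-y}(y)^2+\big(g_{\xi-y}(y,r_y)-\bar g_{\xi-y}(y)\big)^2&\text{if $y$ is disclosed, with radius $r_y$}.
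\end{cases}
$$
Suppose that $\xi$ has a point $y$ in $B(x,a+b)$. On $G_x$, changing the radius of this particular point to $b$ changes $f$ from $0$ to $1$. Thus $\P(G_x|\xi)$ is at most $\Delta_{\xi-y}(y,r_y)$ if $y$ is disclosed, and at most $\int\Delta_{\xi-y}(y,r)\,\mu(dr)$ if $y$ is located. In both cases~\eqref{eq:delta} gives
$$
\P(G_x|\xi)^2\le Cv_\xi(y).
$$
Suppose instead that $\xi$ has no point in $B(x,a+b)$. On $G_x$, some hidden point in this ball has the same property. The Mecke formula for the hidden points and~\eqref{eq:delta} give
$$
\P(G_x|\xi)\le\lambda\int_{B(x,a+b)}\int\Delta_\xi(y,r)\,\mu(dr)\,dy\le C\int_{B(x,2b)}\sigma_\xi(y)\,dy.
$$

We insert these bounds in~\eqref{eq:firstbound} and apply the Cauchy--Schwarz inequality to get
$$
\bar g_\xi(x)^2\le C\bigg(\sigma_\xi(x)^2+\int_{B(x,2b)}\sigma_\xi(z)^2\,dz+\sum_{y\in\xi\cap B(x,2b)}v_\xi(y)\bigg).
$$
Integration over $x$ yields
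$$
\int\bar g_\xi(x)^2\,dx\le C\bigg(\int\sigma_\xi(x)^2\,dx+\sum_{y\in\xi}v_\xi(y)\bigg).
$$
For $(\alpha,\beta)=(1,0)$ this is~\eqref{eq:pathwise}. In general,~\eqref{eq:mecke} gives
$$
\E\sum_{y\in\xi}v_\xi(y)=\lambda\alpha(1+\beta)\int\E\big[\sigma_\xi(y)^2\big]\,dy,
$$
and~\eqref{eq:K} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Take $N=3a$ and recall~\eqref{eq:identify}. The first inequality follows from~\eqref{eq:series}, since $j\le k$ in each term. For the second, apply Propositions~\ref{p:interpolation} and~\ref{p:influence} with $\beta_0=1-\eps$ and $\beta=1$. This gives the claim with $\kappa=1/(K+1)$.
\end{proof}

\section{Bound on the variance of a quenched probability}\label{s:variance}

In this section we combine the comparison with an exploration of low revealment. For $r<\ell$, let $\pi(r,\ell)$ be the probability that a path in $\Oc$ joins $B(0,r)$ to $\partial B(0,\ell)$, and let $\pi(r,\ell):=1$ for $r\ge\ell$. Set
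$$
\delta_n(r):=2n^{-1/2}+\pi\big(r+\sqrt d,\sqrt n\big)\qquad\text{and}\qquad\bar\delta_n:=\int\delta_n(r)\,\mu(dr).
$$

\begin{proposition}\label{p:variance}
Let $n>2a$, and let $A$ be an intersection of $L$ connection events, each of span at least $n$. Then
$$
\Var\big(\P(A|\eta)\big)\le C(L\bar\delta_n)^{1/3}.
$$
If $\mu$ is supported on $(0,R]$, then also $\tilde\Cc_A(\eps)\le CL\,\delta_n(R)/\eps^2$ for all $\eps\in(0,1]$.
\end{proposition}

We return for a moment to the setting of Section~\ref{s:interpolation}. An \emph{exploration} for $f$ is a random subset $S$ of $\X\times\M$, depending on $\omega$ and on an independent random variable $U$, with the following two properties. It takes countably many values, and for each value $S_0$ both $\Ind_{\{S=S_0\}}$ and $f\Ind_{\{S=S_0\}}$ are determined by $U$ and the restriction of $\omega$ to $S_0$. The next lemma is a variant of results in~\cite{SS,LPY}, and is proved in the appendix.

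\begin{lemma}\label{l:revealment}
Let $S$ be an exploration for $f$, and let
$$
\delta^*:=\sup_{x,r}\P\big((x,r)\in S\big),\qquad\bar\delta:=\sup_x\int\P\big((x,r)\in S\big)\,\mu(dr).
$$
Then $\sum_jw_{k,j}\le k\delta^*$ and $w_{k,0}\le k\bar\delta$ for every $k\ge1$.
\end{lemma}

Together with~\eqref{eq:series}, the lemma gives for $\alpha<1$
\begin{equation}\label{eq:psibounds}
\Psi(\alpha,1)\le\frac{\delta^*}{(1-\alpha)^2}\qquad\text{and}\qquad\Psi(\alpha,\beta)\le\frac{\bar\delta}{(1-\alpha)^2}+\beta.
\end{equation}
The second bound involves only an average over the marks. This will allow us to disregard the tail of $\mu$.

We use a version of the standard procedure of exploring clusters from a random interface. Consider a connection event given by $W,E_1,E_2$, of span at least $n$. Let $\Lambda\supseteq W$ be a cube with integer corners, tiled by closed unit cubes. To \emph{inspect} a unit cube $Q$ means to reveal enough of $\omega$ to determine $\Oc\cap Q$. Let $U$ be uniform on $(0,n)$, let $\Sigma:=\{x:\dist(x,E_1)=U\}$, and proceed as follows.
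\begin{enumerate}[\quad(i)]
\item Inspect every unit cube that meets $\Sigma$.
\item If some uninspected unit cube is joined to $\Sigma$ by a path in $\Oc$ that lies within the inspected cubes, then inspect the first such cube in a fixed order. Repeat for as long as possible.
\end{enumerate}
When the procedure stops, all components of $\Oc\cap\Lambda$ that meet $\Sigma$ are known. Any connected set that meets both $E_1$ and $E_2$ also meets $\Sigma$, so the connection event has been determined.

We have $\dist(x,\Sigma)\ge|\dist(x,E_1)-U|$, so $\dist(x,\Sigma)\le\sqrt n$ with probability at most $2n^{-1/2}$. Every inspected cube either meets $\Sigma$ or is joined to it in $\Oc$. Consequently, for all $x$ and $r$,
\begin{equation}\label{eq:inspect}
\P\big(\text{some inspected cube meets }B(x,r)\big)\le\delta_n(r).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:variance}]
We inspect $Q$ by revealing $\omega$ on the set $\{(x,r):B(x,r)\cap Q\ne\emptyset\}$. Run the procedure for each of the $L$ events, and let $S$ be the union of the revealed sets. This is an exploration for $\Ind_A$, and by~\eqref{eq:inspect} it satisfies $\P((x,r)\in S)\le L\delta_n(r)$.

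We may assume that $\beta:=(L\bar\delta_n)^{1/3}\le1$. Propositions~\ref{p:interpolation} and~\ref{p:influence}, and then~\eqref{eq:psibounds}, give
$$
\Psi(1,0)\le\Psi\Big(\frac K{K+\beta},\beta\Big)\le(K+1)^2\frac{L\bar\delta_n}{\beta^2}+\beta\le C\beta.
$$
For bounded radii we may take $\M=(0,R]$, so that $\delta^*\le L\delta_n(R)$. In the same way we obtain
$$
\Psi(1,1-\eps)\le\Psi\Big(1-\frac\eps{K+1},1\Big)\le(K+1)^2\,\frac{L\delta_n(R)}{\eps^2}.\qedhere
$$
\end{proof}

In the plane we use the following results of Ahlberg, Tassion and Teixeira~\cite[Theorems~1.1 and~1.3]{ATT}, valid for $\lambda=\lambda_c$ and $\int r^2\mu(dr)<\infty$.
\begin{enumerate}[\quad(a)]
\item Almost surely, $\Oc$ has no unbounded component.
\item For each $\vartheta>0$, the probability that $\Oc$ crosses $[0,\vartheta\ell]\times[0,\ell]$ from left to right is bounded away from $0$ and $1$, uniformly in $\ell\ge1$.
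\item If $\mu$ has a finite moment of some order greater than $2$, then the origin is joined in $\Oc$ to distance $\ell$ with probability at most $C\ell^{-c}$, for some $c>0$.
\end{enumerate}

\begin{corollary}\label{c:noinfinite}
Suppose that $\Oc$ almost surely has no unbounded component, as is the case for $d=2$ and $\lambda=\lambda_c$. Then, for each fixed $L$, the total variation distance between the conditional law given $\eta$ and the unconditional law of the indicators of $L$ connection events tends to zero in probability as their spans tend to infinity.

If $d=2$, $\lambda=\lambda_c$ and $\mu$ has a finite moment of some order greater than $2$, then there exists $c>0$ such that $\Var(\P(A|\eta))\le n^{-c}$ for all large $n$ and all connection events $A$ of span at least $n$.
\end{corollary}

\begin{proof}
Only finitely many components meet a given ball. So if all components are bounded, then $\delta_n(r)\to0$ for each $r$, and $\bar\delta_n\to0$ by dominated convergence. The joint law of $L$ indicators is determined, through inclusion--exclusion, by the probabilities of the intersections of the events. The first statement thus follows from Proposition~\ref{p:variance}.

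For the second, note that $B(0,1)\subseteq\Oc$ with positive probability. Hence (c) and the Harris--FKG inequality~\cite[Theorem~20.4]{LP} give $\pi(1,\ell)\le C\ell^{-c}$, where we may assume that $c\le2$. Covering $B(0,r)$ by unit discs, we get $\pi(r,\ell)\le Cr^2\ell^{-c}$ for $r\ge1$; this is trivial for $r>\ell/2$. So $\bar\delta_n$ decays polynomially.
\end{proof}

The same estimate and the second part of Proposition~\ref{p:variance} show more for the critical planar model with bounded radii. For some $c>0$, an observer who sees all the centres, and each radius with probability $1-n^{-c}$, still learns asymptotically nothing about $H_n$.

\section{Crossings of cubes}\label{s:cubes}

To prove Theorem~\ref{thm:main} it remains to treat the case in which an unbounded component exists. We do not need to know whether this happens at $\lambda_c$.

In the Boolean model and in Voronoi percolation, the existence of an unbounded component of $\Oc$ has probability $0$ or $1$, by ergodicity. Almost surely there is at most one such component. For the Boolean model this is~\cite[Theorem~3.6]{MR}, and for Voronoi percolation it is a special case of~\cite[Theorem~3.1]{Zie}. The Harris--FKG inequality~\cite[Theorem~20.4]{LP} applies to increasing functions of $\Oc$ in both models. The following consequence is standard.

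\begin{lemma}\label{l:supercritical}
In either of these two models, if $\Oc$ almost surely has an unbounded component, then $\P(H_n)\to1$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $\ell$ such that $\Lambda_\ell$ meets the unbounded component with probability at least $1-\eps^{2d}$. For $n>\ell$, consider the $2d$ events that $\Lambda_\ell$ is joined within $\Oc\cap\Lambda_n$ to a given face of $\Lambda_n$. They are increasing and equally likely, and their union has probability at least $1-\eps^{2d}$. By the Harris--FKG inequality, each has probability at least $1-\eps$.

The set $\Oc\cap\Lambda_\ell$ has finitely many components. Each of them lies either in a bounded component of $\Oc$ or in the unique unbounded one. So, with probability tending to one, all those that are joined to $\partial\Lambda_n$ are joined to each other within $\Lambda_n$. It follows that $\liminf_n\P(H_n)\ge1-2\eps$.
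\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Oc$ has no unbounded component, then we apply Corollary~\ref{c:noinfinite}. Otherwise $\Var(\P(H_n|\eta))\le1-\P(H_n)$, which tends to zero by Lemma~\ref{l:supercritical}.
\end{proof}

\section{Crossings in confetti and Voronoi percolation}\label{s:colour}

The models of Section~\ref{ss:models} fit the setting of Section~\ref{s:interpolation}, with the colours as marks. In both, $\Oc\cap\Lambda$ is almost surely semi-algebraic for every cube $\Lambda$, and so has finitely many components, all path-connected. The procedure of Section~\ref{s:variance} and the bound~\eqref{eq:inspect} therefore remain valid.

\begin{proposition}\label{p:colour}
Consider confetti or Voronoi percolation with $d\ge2$ and $p\in(0,1)$. If $\Oc$ almost surely has no unbounded component, then $\Var(\P(A|\eta))\to0$ as $n\to\infty$, uniformly over connection events $A$ of span at least $n$.
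\end{proposition}

\begin{proof}
Adding a red point enlarges $\Oc$ and adding a blue point shrinks it. So, for $f=\Ind_A$, we have $g_+:=g_\xi(x,\text{red})\ge0\ge g_\xi(x,\text{blue})=:g_-$. Hence
$$
|\bar g_\xi(x)|\le\max\{p,1-p\}\,(g_+-g_-)\qquad\text{and}\qquad\sigma_\xi(x)^2=p(1-p)(g_+-g_-)^2.
$$
Thus~\eqref{eq:K} holds with $K=\max\{p,1-p\}/\min\{p,1-p\}$. By Proposition~\ref{p:interpolation} and~\eqref{eq:psibounds}, every exploration for $f$ gives
$$
\Var\big(\P(A|\eta)\big)\le\Psi\Big(\frac K{K+1},1\Big)\le(K+1)^2\delta^*.
$$
Since there is no unbounded component, $\delta_n(M)\to0$ for each fixed $M$.

In confetti percolation we inspect $Q$ by revealing all leaves centred within distance $2$ of $Q$. Then $\delta^*\le\delta_n(2)$ by~\eqref{eq:inspect}, and we are done.

In Voronoi percolation, let $z_Q$ be the centre of $Q$. We reveal $\omega$ in $B(z_Q,j)$ for $j=1,2,\ldots$ until a point is found, say at $j=j_Q$, and then we reveal it in $B(z_Q,j_Q+\sqrt d)$. This determines $\Oc\cap Q$. The position $x$ can be revealed during the inspection of a distant cube $Q$ only if $B(z_Q,|x-z_Q|-\sqrt d-1)$ contains no point of $\eta$. Hence, for every large $M$,
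$$
\delta^*\le\delta_n(M)+\sup_x\sum_{Q:\,\dist(x,Q)>M}\exp\Big(-\textup{vol}\,B\big(0,|x-z_Q|-\sqrt d-1\big)\Big).
$$
The last term tends to zero as $M\to\infty$. So $\delta^*\to0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
For planar confetti percolation at $p=1/2$, M\"uller~\cite{Mul} proved that almost surely all red components are bounded. Duality and symmetry give $\P(H_n)=1/2$. So (i) follows from Proposition~\ref{p:colour}. Part (ii) follows from Proposition~\ref{p:colour} if there is no unbounded component, and from Lemma~\ref{l:supercritical} otherwise.
\end{proof}

\section{Stretched exponential bound on deviations}\label{s:tail}

In this section we consider the Boolean model with $d=2$, $\lambda=\lambda_c$ and $\mu$ supported on $(0,R]$. We prove the following, from which Theorem~\ref{thm:tail} follows by Markov's inequality with $s=\pm n^c$.

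\begin{proposition}\label{p:mgf}
There exist $c>0$ and $N$ such that the following holds for all real $n\ge N$. If $A$ is a connection event with span at least $n$ and window contained in $\Lambda_{n^2}$, and $Z:=\P(A|\eta)$, then
$$
\E\big[e^{s(Z-\E[Z])}\big]\le2\qquad\text{for }|s|\le n^c.
$$
\end{proposition}

The proof is an induction over scales. Its main step is to show that tilting the law of $\eta$ by $e^{sZ}$ is unlikely to spoil the quenched one-arm estimate anywhere. The reason is that a small square has little effect on $Z$ once the larger annuli around it are well behaved.

Let $X_\ell(z)$ be the event that a path in $\Oc$ joins $\Lambda_\ell(z)$ to $\partial\Lambda_{2\ell}(z)$. Such a path crosses one of four $\ell\times4\ell$ rectangles in the short direction. By (b) of Section~\ref{s:variance} and the Harris--FKG inequality, there exists $c_0>0$ such that $\P(X_\ell(z))\le1-2c_0$ for all $\ell\ge1$. Let $\rho:=1-c_0$. We say that the scale $\ell$ is \emph{bad} at $z$ if $\P(X_\ell(z)|\eta)>\rho$, and \emph{good} otherwise. We write $q(\ell)$ for the probability that it is bad. By Corollary~\ref{c:noinfinite} and Chebyshev's inequality, there exists $\gamma>0$ such that $q(\ell)\le\ell^{-\gamma}$ for all large $\ell$.

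For $\ell>4R$, the event $X_\ell(z)$ depends only on the balls centred in $\Lambda_{3\ell}(z)\setminus\Lambda_{3\ell/4}(z)$. These regions are disjoint for the scales $\ell,4\ell,16\ell,\ldots$. The corresponding crossing events are thus independent given $\eta$, and the scales are bad independently of each other.

We now fix the constants. Let
$$
\zeta:=\min\Big\{\frac15,\frac{\log(1/\rho)}{12}\Big\},\qquad\tau:=\min\Big\{2,\frac1\rho\Big\},\qquad\theta:=\frac2{c_0},
$$
and let $J$ be an integer with $J\ge\max\{4\theta,64/\gamma\}$. Let $N$ be large in terms of these constants and $\mu$. Every bound below that requires $n$ to be large will hold for $n\ge N$, whatever the value of $c\in(0,\zeta/8]$. Finally, choose such a $c$ so small that $N^c\le2$ and $4^{(2J+1)c}\le\tau$, and set
$$
u(\ell):=\max\{\gamma\log\ell,\ \ell^c\}.
$$
This is an increasing function, and for $N$ large
\begin{equation}\label{eq:u}
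u(4^{2J+1}\ell)\le\tau u(\ell)\quad\text{for }\ell\ge\sqrt N,\qquad\theta u(n)\le n^{\zeta/4}\quad\text{for }n\ge N.
\end{equation}
On $[\sqrt N,N]$ we have $u(\ell)=\gamma\log\ell$, and hence $q(\ell)\le e^{-u(\ell)}$. The induction step is the following.

\begin{lemma}\label{l:step}
Let $n\ge N$, and suppose that $q(\ell)\le e^{-u(\ell)}$ for all $\ell\in[\sqrt N,n/16]$. Then, for $Z$ as in Proposition~\ref{p:mgf}, we have $\E[e^{s(Z-\E[Z])}]\le2$ for $|s|\le\theta u(n)$.
\end{lemma}

\begin{proof}
Fix $|s|\le\theta u(n)$, and let $\P_s$ be the probability measure with density proportional to $e^{sZ}$ with respect to the law of $\eta$. Let $\ell_i:=4^{-i-1}n$ for $i\ge1$. The $k$-th \emph{group} consists of the $2J$ scales $\ell_i$ with $2J(k-1)<i\le2Jk$. We consider only groups with $\ell_{2Jk}\ge\sqrt n$. A group \emph{fails} at $z$ if at least $J$ of its scales are bad at $z$. Let $\Bc$ be the event that some group fails at some $z\in\Z^2\cap\Lambda_{2n^2}$. This event is increasing in $\eta$.

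\begin{claim}\label{cl:tilt}
We have $\P_s(\Bc)\le n^{-11}$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $z$ and $k$, and let $\ell$ be the largest scale in group $k$. Whether group $k$ fails at $z$ depends on the centres inside $\Lambda_{3\ell}(z)$. Whether the earlier groups fail depends on the centres outside. Condition on the centres outside, and suppose that no earlier group fails at $z$.

Consider two choices of the centres inside, and give the outside centres the same radii in both. Suppose that $A$ occurs in exactly one of the two configurations. In that configuration, a connected occupied set of diameter at least $n$ meets $\Lambda_{3\ell+R}(z)\subseteq\Lambda_{4\ell}(z)$. This forces $X_{\ell_i}(z)$ for all $i\le2J(k-1)$. These events depend only on the outside balls, and at least $J(k-1)$ of the scales involved are good. So the two values of $Z$ differ by at most $\rho^{J(k-1)}$.

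Under $\P_s$, the conditional law of the inside centres therefore has density at most $\exp(|s|\rho^{J(k-1)})$ with respect to their Poisson law. Write $u_k:=u(\ell_{2Jk})$. Under the Poisson law, group $k$ fails with probability at most $4^Je^{-Ju_k}$. By~\eqref{eq:u} we have $u(n)\le\tau^ku_k$, so that
$$
|s|\rho^{J(k-1)}\le\theta\tau^k\rho^{k-1}u_k\le2\theta u_k\le\frac J2u_k.
$$
Since $u_k\ge\frac\gamma2\log n$, we conclude that
$$
\P_s(\text{group $k$ is the first to fail at $z$})\le4^Je^{-Ju_k/2}\le4^Jn^{-16}.
$$
There are at most $25n^4$ choices of $z$ and at most $\log n$ choices of $k$, so the claim follows from the union bound.
\end{proof}

Note that $D_xZ=\bar g_\eta(x)\ge0$, and that it vanishes unless $x$ is within distance $R$ of $\Lambda_{n^2}$. Let
$$
V:=\sum_{y\in\eta}\sigma_{\eta-y}(y)^2.
$$
Given $\eta$, the term $\sigma_{\eta-y}(y)^2$ is the variance of the conditional probability of $A$ given the radius at $y$. So Lemma~\ref{l:levelone} of the appendix applies to $V$. In particular, $V\le1$.

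\begin{claim}\label{cl:good}
If $\eta\notin\Bc$, then $V\le n^{-\zeta}$ and $D_xZ\le n^{-\zeta}$ for all $x$.
\end{claim}

\begin{proof}[Proof of claim]
At each $z\in\Z^2\cap\Lambda_{2n^2}$, at least $\frac18\log_4n-3J$ of the scales $\ell_i\in[\sqrt n,n^{3/4}]$ are good. Hence
\begin{equation}\label{eq:quenchedarm}
\P\big(\Oc\text{ joins }\Lambda_{\sqrt n}(z)\text{ to }\partial\Lambda_{2n^{3/4}}(z)\,\big|\,\eta\big)\le\rho^{\frac18\log_4n-3J}\le\tfrac12n^{-\zeta}.
\end{equation}
A ball added at $x$ can change the outcome of $A$ only if this event occurs for the lattice point $z$ nearest to $x$. This gives the bound on $D_xZ$.

To bound $V$, run the procedure of Section~\ref{s:variance} with $\Lambda=\Lambda_{\lceil n^2\rceil}$ and with $\eta$ known. We inspect $Q$ by querying the radii of all centres within distance $R$ of $Q$. Suppose that the radius at $y$ is queried, and let $z$ be the lattice point nearest to $y$. Then either $\dist(z,\Sigma)\le3n^{3/4}$ or the event in~\eqref{eq:quenchedarm} occurs. Each radius is thus queried with conditional probability at most $6n^{-1/4}+\frac12n^{-\zeta}\le n^{-\zeta}$, and Lemma~\ref{l:levelone} gives the bound on $V$.
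\end{proof}

We next apply the Poincar\'e inequality $\Var(F)\le\lambda\int\E[(D_xF)^2]\,dx$, see~\cite[Theorem~18.7]{LP}, to $F=e^{sZ/2}$. By the mean value theorem,
\begin{equation}\label{eq:poincare}
\Var\big(e^{sZ/2}\big)\le\frac{s^2}4\,\lambda\int_{\Lambda_{2n^2}}\E\Big[(D_xZ)^2\max\big\{e^{sZ(\eta)},e^{sZ(\eta+x)}\big\}\Big]\,dx.
\end{equation}
We split the expectation according to whether $\eta\in\Bc$.

If $\eta\notin\Bc$, then $|s|D_xZ\le1$ by Claim~\ref{cl:good} and~\eqref{eq:u}. So $e^{sZ(\eta)}$ and $e^{sZ(\eta+x)}$ are within a factor $e$ of each other. By~\eqref{eq:pathwise} and the Mecke formula, the contribution of this case to the integral is at most
$$
C\,\E\big[e^{sZ}V\big]+C\int\E\big[e^{sZ(\eta+x)}\sigma_\eta(x)^2\big]\,dx\le C\,\E\big[e^{sZ}V\big]\le Cn^{-\zeta}\,\E\big[e^{sZ}\big].
$$
In the last step we used both claims and the bound $V\le1$.

If $\eta\in\Bc$, then we use that $D_xZ\le1$ and that $\eta+x\in\Bc$. Let $Y:=|\eta\cap\Lambda_{2n^2}|$, which is Poisson with mean $16\lambda n^4$. By the Mecke formula, the contribution of this case is at most
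$$
C\,\E\big[\Ind_\Bc\,e^{sZ}(n^4+Y)\big]\le C\Big(n^5\,\P_s(\Bc)+e^{|s|}\,\E\big[Y\Ind_{\{Y>n^5\}}\big]\Big)\E\big[e^{sZ}\big]\le n^{-1}\,\E\big[e^{sZ}\big].
$$

Write $M(s):=\E[e^{s(Z-\E[Z])}]$. We have shown that, for all $|s|\le\theta u(n)$,
$$
M(s)-M(s/2)^2\le Cs^2n^{-\zeta}M(s).
$$
By~\eqref{eq:u}, $\epsilon:=Cs^2n^{-\zeta}$ is at most $1/8$. We iterate the inequality as in~\cite{AS,ADG}. Since $M(s)=1+O(s^2)$ near $0$, we have $M(2^{-j}s)^{2^j}\to1$, and so
$$
M(s)\le\prod_{j\ge0}\big(1-\epsilon4^{-j}\big)^{-2^j}\le e^{4\epsilon}\le2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mgf}]
Suppose that the hypothesis of Lemma~\ref{l:step} holds for some $n\ge N$. Applying the lemma to $A=X_n(0)$ with $s=\theta u(n)$, we obtain
$$
q(n)\le\P\big(Z-\E[Z]>c_0\big)\le2e^{-c_0\theta u(n)}=2e^{-2u(n)}\le e^{-u(n)}.
$$
The bound $q(\ell)\le e^{-u(\ell)}$ holds on $[\sqrt N,N]$. By induction on $i$ it extends to $[\sqrt N,16^iN]$ for every $i$. So Lemma~\ref{l:step} applies to every $n\ge N$. Since $\theta u(n)\ge n^c$, the proof is complete.
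\end{proof}

\appendix

\section{Two revealment bounds}

We first prove Lemma~\ref{l:revealment}, following the argument of Schramm and Steif~\cite{SS} and its adaptation to Poisson processes in~\cite{LPY}.

\begin{proof}[Proof of Lemma~\ref{l:revealment}]
Let $h$ be either $t_k$ or $\Pi^{\otimes k}t_k$, and let $w:=\|h\|^2/k!$. Then $w$ equals $\sum_jw_{k,j}$ or $w_{k,0}$, respectively. Let $F:=I_k(h)/k!$, where $I_k$ is the multiple Wiener--It\^o integral. By the chaos expansion (see~\cite[Chapter~18]{LP} and~\cite{Last}), we have $\E[F^2]=\E[fF]=w$, and $D^kF=h$ almost everywhere, almost surely.

Write $\omega_{S_0}$ for the restriction of $\omega$ to $S_0$, and define $\hat F:=\E[F|\omega_{S_0}]$ on the event $\{S=S_0\}$. By the definition of an exploration, $\E[fF]=\E[f\hat F]$. Hence $w^2\le\E[\hat F^2]$.

For fixed $S_0$, condition on $\omega_{S_0}$ and apply~\eqref{eq:fock} to the rest of $\omega$. Keeping the terms of order $0$ and $k$, we get
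$$
\E[F^2|\omega_{S_0}]\ge\E[F|\omega_{S_0}]^2+\frac1{k!}\big\|h\Ind_{(S_0^c)^k}\big\|^2.
$$
We multiply by $\Ind_{\{S=S_0\}}$, take expectations and sum over $S_0$. With integrals taken with respect to $(\nu\otimes\mu)^k$, this gives
$$
\E[\hat F^2]\le\frac1{k!}\int h(u_1,\ldots,u_k)^2\,\P(u_i\in S\text{ for some }i)\le\frac k{k!}\int h(u_1,\ldots,u_k)^2\,\P(u_1\in S).
$$
The right-hand side is at most $k\delta^*w$. If $h$ does not depend on the marks, then we may first integrate out the mark of $u_1$, and it is at most $k\bar\delta w$. Dividing by $w$, which we may assume to be positive, completes the proof.
\end{proof}

The second bound is the first-level case of the revealment theorem, for general product spaces. The proof is essentially that in~\cite{OS} and~\cite[Appendix]{ADG}.

\begin{lemma}\label{l:levelone}
Let $f$ be a $[0,1]$-valued function of finitely many independent random variables $(r_y)$. Suppose that $f$ is determined by a randomized algorithm that queries each variable with probability at most $\delta$. Then
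$$
\sum_y\Var\big(\E[f|r_y]\big)\le\delta.
$$
\end{lemma}

\begin{proof}
Let $h_y:=\E[f|r_y]-\E[f]$ and $V:=\sum_y\E[h_y^2]$. Let $H$ be the sum of $h_y$ over the queried variables. At every stage of the algorithm, the variables not yet queried retain their original law. This gives $V=\E[f\sum_yh_y]=\E[fH]$. It also shows that the terms of $H$, in the order of querying, are martingale differences. Hence
$$
V^2\le\E[H^2]=\sum_y\P(r_y\text{ is queried})\,\E[h_y^2]\le\delta V.\qedhere
$$
\end{proof}

\end{document}
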